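\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Large Deviations for Small Noise Diffusions in a\\ Fast Markovian Environment without Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
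\maketitle

\begin{abstract}
\noindent A large deviation principle is proved for a small noise diffusion that is fully coupled to a fast finite state jump process, with no irreducibility or ergodicity condition on the latter. The jump rates are arbitrary nonnegative continuous functions of the slow variable, so the communicating classes of the fast process can split and merge as the slow variable moves. The diffusion may be degenerate. It is only required that, on the nowhere dense set where the class structure changes, the noise act in the directions that determine this structure. An example with smooth coefficients shows that without such a condition there may be no large deviation principle. The rate function is a relaxation of the usual action functional. It is identified explicitly for paths that spend zero time on the exceptional set, and a second example shows that the explicit formula can fail for other paths. Countable state spaces with unbounded rates and a fixed, possibly reducible, class structure are covered as well. The main step is the upper bound, which uses a random time partition adapted to the changes of class.

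\medskip
\noindent\textbf{AMS 2020 subject classifications:} 60F10, 60J27, 60J60, 60K37.

\medskip
\noindent\textbf{Keywords:} Large deviations, switching diffusions, slow-fast systems, reducible Markov chains, vanishing rates, degenerate diffusions, relaxation.
\end{abstract}

\section{Introduction}

We consider a diffusion with small noise whose coefficients are selected by a rapidly jumping process, the jump rates of which depend in turn on the position of the diffusion. Systems of this kind describe, for instance, protein concentrations regulated by switching genes. Their analysis normally starts from the premise that the fast process has a unique equilibrium when the slow variable is frozen. This premise fails in quite simple models. A transition may be possible only above a threshold concentration, or a component may fail irreversibly once its load is high enough. The frozen chain is then reducible, and its communicating classes depend on the slow variable. Our aim is a process level \emph{large deviation principle} (LDP) for such systems.

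Large deviations from averaging go back to Freidlin and Wentzell \cite{FW}. For pairs of diffusions see \cite{Lip,Puh}. Diffusions modulated by an autonomous fast chain are treated in \cite{HY,HMS}, and fully coupled systems with no Brownian noise in the slow equation in \cite{FGR,Kif}. The closest work to ours is that of Budhiraja, Dupuis and Ganguly \cite{BDG}, who proved the LDP for a fully coupled, possibly degenerate, diffusion and a finite state fast process. They assume that the rates are bounded and Lipschitz, that each rate is either identically zero or bounded away from zero, and that the resulting transition graph is irreducible.

Much of the later work uses the Hamilton--Jacobi method of \cite{FK}. Kraaij and Schlottke \cite{KS} give a general theorem for fast processes on compact spaces. Switching is combined with homogenization in \cite{PS,DK}. Hu, Kraaij and Xi \cite{HKX} treat Brownian motion with switching drift on a manifold, for locally Lipschitz rates that are irreducible at every point. For moderate deviations see \cite{Qian}, and for averaging on countable state spaces see \cite{MS}. To our knowledge, all existing process level LDPs for fully coupled switching require some form of irreducibility of the frozen fast dynamics. Empirical measures of a single reducible chain, with no slow variable, have been studied by Daures \cite{Dau1,Dau2}. Vanishing rates of a \emph{slow} jump process raise different issues, for which see \cite{SW,AAPR}.

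The model in this paper is that of \cite{BDG}. The slow component solves
\begin{equation}\label{eq:sde}
dX^\eps(t)=b_{Y^\eps(t)}(X^\eps(t))\,dt+\sqrt\eps\,a_{Y^\eps(t)}(X^\eps(t))\,dW(t),
\end{equation}
and $Y^\eps$ jumps from $i$ to $j$ at rate $\eps^{-1}q_{ij}(X^\eps(t))$. Let $\Sigma$ be the set of points $x$ near which the accessibility relation of the rates $q(x)$ is not constant. Our main result, Theorem \ref{thm:main}, gives the joint LDP for $X^\eps$ and the occupation times of $Y^\eps$. It includes the following cases.
\begin{enumerate}
\item The state space is finite, the diffusion is nondegenerate on $\Sigma$, and the rates are \emph{arbitrary} nonnegative continuous functions. Nondegeneracy can be weakened to a transversality condition.
\item The diffusion is arbitrarily degenerate, the rates are continuous, and $\Sigma$ is empty. The chain may be reducible and individual rates may vanish. Under a Lyapunov condition the state space may be countably infinite.
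\end{enumerate}
The second case already contains the main theorem of \cite{BDG}. Some condition on $\Sigma$ is unavoidable: Proposition \ref{prop:ex1} gives a two state system with smooth Lipschitz coefficients that satisfies no LDP. We understand that \cite{Li} treats irreducible chains on countable spaces under drift conditions. We have not been able to compare hypotheses with that paper, and claim no priority for the irreducible countable case.

In \cite{BDG} the difficult half of the proof is the lower bound. Here it is the upper bound. A single jump at a place where the rate is tiny has no exponential cost, yet it can move the fast process to another class and change its whole future. Moreover, the number of such jumps can diverge as $\eps\to0$, and the constraints on where they occur can produce a cost that the usual local rate function does not see (Proposition \ref{prop:ex2}). The upper bound therefore has to retain the exact positions at which the class changes.

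We do this by interpolating the sample path linearly along a random partition that contains every change of class. Continuity of the rates implies that, up to an exponentially negligible event, the number of intervals is an arbitrarily small multiple of $\eps^{-1}$. One can thus afford to choose a separate test function on each interval. The resulting polygon obeys all the constraints and has the correct cost, but it solves the controlled equation only up to a defect that is small in $L^1$. A deterministic argument then removes the defect without violating the constraints. This last step is the only one that uses the noise on $\Sigma$.

The paper proceeds as follows. Section \ref{sec:main} contains the assumptions, the rate function and the main result. Section \ref{sec:upper} gives the probabilistic estimates for the upper bound, and Section \ref{sec:paths} constructs the near optimal paths that complete it. The lower bound is proved in Section \ref{sec:lower}. The two examples are in Section \ref{sec:ex}.

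\emph{Notation:} Euclidean norms are written $|\cdot|$, and $\|\cdot\|$ is the $\ell^1$ norm of a vector or array indexed by fast states. For a countable set $A$, $|A|$ is its cardinality and $\mathcal P(A)$ is the set of probability vectors on it. The closed ball of radius $R$ about the origin of $\R^d$ is $B_R$. The support of a function is the closure of the set where it is nonzero. The letter $C$, without an index, denotes a finite constant that can change from line to line. We set $\inf\emptyset=\infty$.

\section{Mathematical Preliminaries and Main Result}\label{sec:main}

Let $\LL$ be a finite or countably infinite set. Fix $T>0$ and an initial state $(x_0,y_0)\in\R^d\times\LL$. For $i,j\in\LL$ we are given $b_i:\R^d\to\R^d$, $a_i:\R^d\to\R^{d\times m}$ and $q_{ij}:\R^d\to[0,\infty)$, with the convention $q_{ii}=0$. Write $q_{i\cdot}=(q_{ij})_{j\in\LL}$ and $q_i=\sum_jq_{ij}$.

\begin{assumption}\label{as:reg}$\,$
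\begin{enumerate}
\item The functions $b_i,a_i$ are locally Lipschitz, uniformly in $i$, and $|b_i(x)|+|a_i(x)|\le\kappa(1+|x|)$ for some $\kappa<\infty$ and all $i,x$.
\item For each $i$, the map $q_{i\cdot}:\R^d\to\ell^1(\LL)$ is continuous.
\item If $\LL$ is infinite, then for each $R$ there are $\kappa_R<\infty$ and $V,w:\LL\to[1,\infty)$ with finite sublevel sets such that
\[
\sum_jq_{ij}(x)(V_j-V_i)\le(\kappa_R-w_i)V_i,\qquad q_i(x)\le\kappa_Rw_i,\qquad x\in B_R,\ i\in\LL.
\]
\end{enumerate}
\end{assumption}

This assumption is in force throughout. For finite $\LL$ it asks nothing of the rates except continuity. Part 3 is modeled on the Lyapunov condition of Donsker and Varadhan \cite{DV}, in the form used in \cite{BFG}. It holds with $V_i=2^i$ for the rates $q_{i,i+1}(x)=\lambda(x)$, $q_{i,i-1}(x)=i\mu(x)$, $i\ge0$, whenever $\lambda$ and $\mu$ are positive and continuous.

For $\eps\in(0,1]$ the process $(X^\eps,Y^\eps)$ starts at $(x_0,y_0)$ and is constructed one jump at a time. Between jumps $X^\eps$ solves \eqref{eq:sde}, where $W$ is an $m$-dimensional Brownian motion, and jumps from $i$ to $j$ have intensity $\eps^{-1}q_{ij}(X^\eps(t))1_{\{Y^\eps(t-)=i\}}$. The filtration is denoted by $\{\mathcal F_t\}$. Lemma \ref{lem:tight} shows that there is no explosion.

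A \emph{chain} from $i$ to $j$ is a sequence $i=i_0,\dots,i_n=j$ with $n\ge0$, and its edges are the pairs $(i_{l-1},i_l)$. Write $i\to_xj$ if there is such a chain whose edges all have positive rate at $x$. We call $\to_x$ the accessibility relation at $x$ and define
\[
\Sigma\doteq\{x\in\R^d:\ x'\mapsto(\to_{x'})\text{ is not constant on any neighborhood of }x\}.
\]
This set is closed. For finite $\LL$ it is nowhere dense, since it lies in the union of the boundaries of the open sets $\{q_{ij}>0\}$.

\begin{assumption}\label{as:trans}
Either $\Sigma=\emptyset$, or $\LL$ is finite and there is a $C^2$ map $h:\R^d\to\R^{d'}$, for some $d'\geq1$, such that the following hold at every $x\in\Sigma$.
\begin{enumerate}
\item In some neighborhood of $x$, points with the same value of $h$ have the same accessibility relation.
\item The matrix $Dh(x)a_i(x)$ has rank $d'$ for every $i\in\LL$.
\end{enumerate}
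\end{assumption}

\begin{remark}
For $h(x)=x$ part 1 is automatic. Hence, for finite $\LL$, Assumption \ref{as:trans} holds for all continuous rates as soon as the matrices $a_ia_i^\top$ are invertible on $\Sigma$. If transitions are switched on and off by thresholds in one coordinate of $x$, we can take $h$ to be that coordinate. Noise is then needed only in that coordinate and only at the thresholds.
\end{remark}

\subsection{Rate Function}

Let $\rho^\eps_i(t)\doteq\int_0^t1_{\{Y^\eps(s)=i\}}ds$ and $Z^\eps\doteq(X^\eps,\rho^\eps)$. Then $Z^\eps$ takes values in the set $\cX$ of all $z=(\xi,\rho)\in C([0,T]:\R^d\times\ell^1(\LL))$ such that $\xi(0)=x_0$, $\rho(0)=0$, each $\rho_i$ is nondecreasing, and $\sum_i\rho_i(t)=t$. With the uniform metric $\dist$ this is a Polish space. We always write $\pi=\dot\rho$, so that $\pi(t)\in\mathcal P(\LL)$ for a.e.\ $t$.

Let $\cT$ be the set of functions $f:\LL\to\R$ that equal their maximum outside a finite set. For finite $\LL$ this is no restriction. For $x,v\in\R^d$ and $\pi\in\mathcal P(\LL)$ define
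\begin{align*}
K(x,v,\pi)&\doteq\inf\Big\{\frac12\sum_i\pi_i|u_i|^2:\ u_i\in\R^m,\ v=\sum_i\pi_i\big(b_i(x)+a_i(x)u_i\big)\Big\},\\
J(x,\pi)&\doteq\sup_{f\in\cT}\sum_{i,j}\pi_iq_{ij}(x)\big(1-e^{f_j-f_i}\big),
\end{align*}
and $L(x,v,\pi)\doteq K(x,v,\pi)+J(x,\pi)$. The double sum is well defined in $(-\infty,\infty]$, because negative terms occur for only finitely many $i$. The function $J$ is the Donsker--Varadhan functional \cite{DV}. The usual action functional (cf.\ \cite{HMS,BDG,KS}) is
\[
I_0(z)\doteq\int_0^TL(\xi(t),\dot\xi(t),\pi(t))\,dt
\]
for absolutely continuous $\xi$, and $I_0(z)\doteq\infty$ otherwise. It takes no account of whether the fast process can actually pass between the states charged by $\pi$. The next definition does.

\begin{definition}\label{def:feas}
A pair $z\in\cX$ is \emph{feasible} if there are times $0=t_0<\dots<t_n=T$ and nonempty finite sets $C_1,\dots,C_n\subset\LL$ such that, with $C_0=\{y_0\}$, for $k=1,\dots,n$:
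\begin{itemize}
\item[(F1)] $\pi(t)\in\mathcal P(C_k)$ for a.e.\ $t\in[t_{k-1},t_k]$;
\item[(F2)] $i\to_{\xi(t)}j$ for all $i,j\in C_k$ and $t\in[t_{k-1},t_k]$;
\item[(F3)] $i\to_{\xi(t_{k-1})}j$ for all $i\in C_{k-1}$ and $j\in C_k$.
\end{itemize}
\end{definition}

The rate function is the lower semicontinuous envelope
\begin{equation}\label{eq:rate}
\bar I(z)\doteq\lim_{\delta\downarrow0}\ \inf\{I_0(z'):\ z'\text{ feasible},\ \dist(z',z)<\delta\}.
\end{equation}
To evaluate it we use a weaker constraint. For $E\subset\R^d$, write $i\leadsto_Ej$ if there is a chain from $i$ to $j$ such that $\supp q_{i_{l-1}i_l}$ meets $E$ for each of its edges. Given $z$, let $S_i\subset[0,T]$ be the support of the measure $\pi_i(t)dt$, with the point $0$ added when $i=y_0$.

\begin{definition}
A pair $z\in\cX$ is \emph{admissible} if $i\leadsto_{\xi([s,t])}j$ whenever $s\in S_i$, $t\in S_j$ and $s<t$.
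\end{definition}

The term is borrowed from \cite{Dau1}, where an order constraint on classes plays a similar role for a single chain. We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:reg} and \ref{as:trans} hold.
\begin{enumerate}
\item The function $\bar I$ has compact sublevel sets, and for all open $O\subset\cX$ and closed $F\subset\cX$,
\[
\liminf_{\eps\to0}\eps\log\PP(Z^\eps\in O)\ge-\inf_O\bar I,\qquad
\limsup_{\eps\to0}\eps\log\PP(Z^\eps\in F)\le-\inf_F\bar I.
\]
Consequently $\{X^\eps\}$ satisfies the LDP and the Laplace principle on $C([0,T]:\R^d)$ with rate function $I(\xi)\doteq\inf\{\bar I(\xi,\rho):(\xi,\rho)\in\cX\}$.
\item We have $\bar I\ge I_0$, and $\bar I(z)=\infty$ if $z$ is not admissible. If $z$ is admissible and $\{t:\xi(t)\in\Sigma\}$ has Lebesgue measure zero, then $\bar I(z)=I_0(z)$.
\end{enumerate}
\end{theorem}

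\begin{remark}
(a) If $\Sigma=\emptyset$, part 2 gives $\bar I$ everywhere. If $q(x)$ is irreducible for every $x$, then all pairs are admissible and $\bar I=I_0$. This is the case under the hypotheses of \cite{BDG}, and $I$ then agrees with the rate function found there, by uniqueness of rate functions.

(b) For finite $\LL$, the probabilistic bounds in Propositions \ref{prop:upper} and \ref{prop:lower} hold without Assumption \ref{as:trans}. That assumption serves to show that they match. It cannot be dropped from the theorem, although we do not claim that it is necessary for each individual system.
\end{remark}

\subsection{Equivalent Representations and Basic Properties}

Put $\bar b=\sum_i\pi_ib_i(x)$ and $\bar a=\sum_i\pi_ia_i(x)a_i(x)^\top$. By least squares,
\begin{equation}\label{eq:Kdual}
K(x,v,\pi)=\sup_{p\in\R^d}\big[p\cdot(v-\bar b)-\tfrac12p\cdot\bar ap\big].
\end{equation}
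When this is finite, the infimum defining $K$ is attained at $u_i=a_i(x)^\top\bar a^{+}(v-\bar b)$, where $\bar a^+$ is the pseudoinverse. Thus if $I_0(z)<\infty$ there is a measurable \emph{optimal control} $u$, for which
\begin{equation}\label{eq:ode}
\dot\xi=\sum_i\pi_i\big(b_i(\xi)+a_i(\xi)u_i\big),\qquad\xi(0)=x_0,
\end{equation}
and $\frac12\sum_i\pi_i|u_i|^2=K(\xi,\dot\xi,\pi)$ a.e. By Gronwall's inequality, the solutions $\xi^n$ of \eqref{eq:ode} with data $(\pi^n,u^n)$ converge uniformly to $\xi$ whenever
\begin{equation}\label{eq:stab}
\int_0^T\Big(\|\pi^n-\pi\|+\sum_i|\pi_i^nu_i^n-\pi_iu_i|\Big)dt\to0.
\end{equation}

For a summable array $c=(c_{ij})$ with nonnegative entries, let
\[
G(c)\doteq\inf_{f\text{ bounded}}\sum_{i,j}c_{ij}e^{f_j-f_i},
\]
and let $G_B(c)$ be the infimum over $f:\LL\to[0,B]$. Replacing $f$ by $\sup f$ outside a large finite set shows that $G(c)$ is also the infimum over $\cT$. Hence, with $c(x,\pi)\doteq(\pi_iq_{ij}(x))_{i,j}$,
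\begin{equation}\label{eq:JG}
J(x,\pi)=\|c(x,\pi)\|-G(c(x,\pi))\qquad\text{if }\|c(x,\pi)\|<\infty.
\end{equation}

\begin{lemma}\label{lem:G}
Let $A\subset\LL$ be finite and nonempty, and let $M>0$.
\begin{enumerate}
\item $0\le G_{M|A|}(c)-G(c)\le e^{-M}\|c\|+\sum_{i\notin A}\sum_jc_{ij}$.
\item $G$ is continuous for $\|\cdot\|$. In particular $J$ is continuous on $\R^d\times\mathcal P(A)$.
\item If $c_{ij}=0$ for all $i\notin A$, then $G(c)=G(c1_{A\times A})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a bounded $f$, let $g_j\in[0,M|A|]$ be the Lebesgue measure of $(-\infty,f_j]\cap\bigcup_{i\in A}[f_i-M,f_i]$. If $f_j\ge f_i$, then $g_j-g_i\le f_j-f_i$. If $f_j<f_i$, then $g_j\le g_i$, and for $i\in A$ we also have $g_i-g_j\ge(f_i-f_j)\wedge M$. In all cases
\[
e^{g_j-g_i}\le e^{f_j-f_i}+e^{-M}+1_{\{i\notin A\}},
\]
which proves part 1. Each $G_B$ is Lipschitz with constant $e^B$, and the error in part 1 can be made uniformly small near any given array. This proves part 2. For part 3, the inequality $\ge$ is clear, and the reverse follows by setting $f=-n$ outside $A$ and letting $n\to\infty$.
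\end{proof}

For $(p,f)\in\R^d\times\cT$ define
\[
H_i(x,p,f)\doteq p\cdot b_i(x)+\tfrac12|a_i(x)^\top p|^2+\sum_jq_{ij}(x)\big(e^{f_j-f_i}-1\big).
\]
By \eqref{eq:Kdual}, $L(x,v,\pi)=\sup_{p,f}[p\cdot v-\sum_i\pi_iH_i(x,p,f)]$. For a step function $(p,f):[0,T]\to\R^d\times\cT$, set
\[
\Lambda_{p,f}(z)\doteq\int_0^Tp(t)\cdot d\xi(t)-\sum_i\int_0^TH_i(\xi(t),p(t),f(t))\,d\rho_i(t),
\]
where the first integral is a finite sum of increments. Representations of the following type are standard; see \cite{Lip,Puh}.

\begin{lemma}\label{lem:dual}
Each $\Lambda_{p,f}$ is lower semicontinuous on $\cX$, and $I_0=\sup_{p,f}\Lambda_{p,f}$.
\end{lemma}

\begin{proof}
Near a given $z$, the functions $H_i$ that occur are bounded above by a constant $C$ that does not depend on $i$. The terms $\int(C-H_i)d\rho_i$ are nonnegative and continuous in $z$, so their sum is lower semicontinuous. Since $\sum_i\rho_i(T)=T$, the first claim follows.

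Clearly $\Lambda_{p,f}\le I_0$. Suppose that $M\doteq\sup_{p,f}\Lambda_{p,f}(z)<\infty$. Take $f=0$, and take $p$ of norm $\lambda$ on finitely many disjoint intervals $(s_l,t_l)$ and zero elsewhere. With suitable directions for $p$ we get
\[
\lambda\sum_l|\xi(t_l)-\xi(s_l)|\le M+C(\lambda+\lambda^2)\sum_l(t_l-s_l).
\]
As $\lambda$ is arbitrary, $\xi$ is absolutely continuous. Enumerate the rational valued elements of $\R^d\times\cT$ as $(p^n,f^n)$, starting with $(0,0)$, and put $g_n=p^n\cdot\dot\xi-\sum_i\pi_iH_i(\xi,p^n,f^n)$. Each $g_n$ has an integrable lower bound, and $L(\xi,\dot\xi,\pi)=\sup_ng_n$ by Fatou's lemma. A measurable index attaining $\max_{n\le N}g_n$ is an a.e.\ limit of step functions with values in $\{1,\dots,N\}$. Fatou's lemma therefore gives $\int_0^T\max_{n\le N}g_n\,dt\le M$, and monotone convergence gives $I_0(z)\le M$.
\end{proof}

\begin{lemma}\label{lem:adm}$\,$
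\begin{enumerate}
\item If $E\subset\R^d$ is connected and disjoint from $\Sigma$, then $\leadsto_E$ coincides with $\to_x$ for every $x\in E$.
\item Feasible pairs are admissible. If $\LL$ is finite or $\Sigma=\emptyset$, the admissible pairs form a closed set.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\to_x$ is locally constant outside $\Sigma$, hence constant on $E$, and it implies $\leadsto_E$. Conversely, if $x\in E\cap\supp q_{ij}$, then $q_{ij}>0$ at points arbitrarily close to $x$, so $i\to_xj$. Part 1 follows by transitivity.

Let $z$ be feasible, and let $s\in S_i$, $t\in S_j$ with $s<t$. Then $j\in C_l$ for some $l$ with $t\in[t_{l-1},t_l]$. Likewise $i\in C_k$ with $s\in[t_{k-1},t_k]$, or else $s=0$ and $i\in C_k$ with $k=0$. Necessarily $k\le l$ and $t_k,\dots,t_{l-1}\in[s,t]$. Thus (F2) and (F3) give $i\leadsto_{\xi([s,t])}j$.

Finally let admissible pairs $z^n$ converge to $z$, and let $s\in S_i$, $t\in S_j$ with $s<t$. There are $s_n\to s$ and $t_n\to t$ in the corresponding sets for $z^n$, so that $i\leadsto_{\xi^n([s_n,t_n])}j$ for large $n$. If $\Sigma=\emptyset$ we conclude by part 1. If $\LL$ is finite, one chain without repeated states serves for infinitely many $n$. The supports of its rates are closed, so they all meet $\xi([s,t])$.
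\end{proof}

\subsection{Exponential Tightness}

\begin{lemma}\label{lem:tight}
The process $(X^\eps,Y^\eps)$ does not explode. For each $\alpha<\infty$ there is a compact $\cK\subset\cX$ with $\limsup_{\eps\to0}\eps\log\PP(Z^\eps\notin\cK)\le-\alpha$.
\end{lemma}

\begin{proof}
Let $\tau_R$ be the exit time of $X^\eps$ from $B_R$, where $R>|x_0|$. If $\LL$ is infinite, the process $V_{Y^\eps(t)}\exp(\eps^{-1}\int_0^t(w_{Y^\eps(s)}-\kappa_R)ds)$, stopped at $\tau_R$ and at the time $\sigma_n$ of the $n$th jump, is a supermartingale. Hence
\begin{equation}\label{eq:lyap}
\EE\exp\Big(\eps^{-1}\int_0^{T\wedge\tau_R\wedge\sigma_n}w_{Y^\eps(s)}ds\Big)\le V_{y_0}e^{\kappa_RT/\eps}.
\end{equation}
Since $q_i\le\kappa_Rw_i$ on $B_R$, the expected number of jumps before $T\wedge\tau_R$ is finite, and $\sigma_n$ can be removed from \eqref{eq:lyap}. For finite $\LL$ the number of such jumps is finite because the rates are bounded on $B_R$.

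Let $\phi(x)=\log(1+|x|^2)$. By It\^o's formula and linear growth, $\exp(\eps^{-1}(\phi(X^\eps(t))-Ct))$ stopped at $\tau_R$ is a supermartingale, for a $C$ independent of $\eps$ and $R$. Therefore
\[
\eps\log\PP(\tau_R\le T)\le\phi(x_0)+CT-\log(1+R^2).
\]
This rules out explosion. Fix $R$ so that the right side is at most $-\alpha$.

Up to $\tau_R$ the drift is bounded, and each coordinate of the stochastic integral is $\sqrt\eps$ times a Brownian motion run with a clock of bounded speed. The $1/3$-H\"older norm of Brownian motion on a bounded interval has Gaussian tails. So for large $r$, the event that $\tau_R>T$ and the $1/3$-H\"older norm of $X^\eps$ exceeds $r$ has probability at most $Ce^{-\alpha/\eps}$. For infinite $\LL$, \eqref{eq:lyap} gives the same bound for the event that $\tau_R>T$ and $\sum_iw_i\rho_i^\eps(T)>r$. Since $\rho^\eps$ is $1$-Lipschitz, the Arzel\`a--Ascoli theorem completes the proof.
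\end{proof}

\section{Large Deviation Upper Bound}\label{sec:upper}

Define
\[
\underline I(z)\doteq-\lim_{\delta\downarrow0}\limsup_{\eps\to0}\eps\log\PP(\dist(Z^\eps,z)<\delta).
\]
In view of Lemma \ref{lem:tight}, the upper bound amounts to $\underline I\ge\bar I$. This section gives the probabilistic part of the proof.

For stopping times $\sigma\le\tau\le T$ and $(p,f)\in\R^d\times\cT$, let
\[
D_{\sigma,\tau}(p,f)\doteq p\cdot(X^\eps(\tau)-X^\eps(\sigma))+\eps\big(f_{Y^\eps(\tau)}-f_{Y^\eps(\sigma)}\big)-\int_\sigma^\tau H_{Y^\eps(s)}(X^\eps(s),p,f)\,ds.
\]
By It\^o's formula, $\exp(D_{0,t}(p,f)/\eps)$ is a positive local martingale. Optional sampling gives
\begin{equation}\label{eq:super}
\EE\big[\exp(D_{\sigma,\tau}(p,f)/\eps)\,\big|\,\mathcal F_\sigma\big]\le1.
\end{equation}
Deterministic partitions give the following bound, which will suffice when $\Sigma=\emptyset$.

\begin{proposition}\label{prop:easy}
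We have $\underline I\ge I_0$. If $\Sigma=\emptyset$, then $\underline I(z)=\infty$ for every $z$ that is not admissible.
\end{proposition}

\begin{proof}
For a step function $(p,f)$, \eqref{eq:super} shows that $\EE\exp(\Lambda_{p,f}(Z^\eps)/\eps)$ is bounded in $\eps$. Chebyshev's inequality and lower semicontinuity give $\underline I\ge\Lambda_{p,f}$, and Lemma \ref{lem:dual} gives $\underline I\ge I_0$. If $\Sigma=\emptyset$, then a.s.\ $Y^\eps(t)$ is accessible from $Y^\eps(s)$ for all $s\le t$. Hence $Z^\eps$ lies a.s.\ in the closed set of admissible pairs.
\end{proof}

For the rest of the section $\LL$ is finite. For $\alpha,\theta>0$, let $\cA(\alpha,\theta)$ be the set of feasible pairs $z$ such that $\xi$ is absolutely continuous and, for some measurable $e:[0,T]\to\R^d$,
\[
\int_0^TL(\xi,\dot\xi-e,\pi)\,dt\le\alpha,\qquad\int_0^T|e|\,dt\le\theta.
\]
We call $e$ the \emph{defect}. Once a defect is allowed, finitely many test functions control $L$, uniformly over all velocities.

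\begin{lemma}\label{lem:net}
Given $R,\lambda,\gamma>0$, there are a finite set $\Theta\subset\R^d\times\cT$ and a Borel function $e=e(x,v,\pi)$ such that, on $B_R\times\R^d\times\mathcal P(\LL)$,
\[
L(x,v-e,\pi)+\lambda|e|\le\gamma+\max_{(p,f)\in\Theta}\Big[p\cdot v-\sum_i\pi_iH_i(x,p,f)\Big].
\]
\end{lemma}

\begin{proof}
Let $p^*$ be the maximizer of least norm of $p\cdot(v-\bar b)-\frac12p\cdot\bar ap$ over the cube $[-\lambda,\lambda]^d$. Let $e=v-\bar b-\bar ap^*$ be the gradient at $p^*$. By optimality, $p^*\cdot e=\lambda\sum_l|e_l|\ge\lambda|e|$. Also $K(x,v-e,\pi)=\frac12p^*\cdot\bar ap^*$ by \eqref{eq:Kdual}. The maximum over the cube equals $p^*\cdot e+\frac12p^*\cdot\bar ap^*$, and so is at least $K(x,v-e,\pi)+\lambda|e|$.

Take a product grid in the cube that contains the vertices. Round $p_l^*$ up if $v_l\ge0$ and down otherwise. This does not decrease $p\cdot v$. If the grid is fine enough, it changes $p\cdot\bar b+\frac12p\cdot\bar ap$ by at most $\gamma/2$, uniformly in $x\in B_R$ and $\pi$. Finally, by \eqref{eq:JG} and Lemma \ref{lem:G}(1) with $A=\LL$, the supremum defining $J$ is attained to within $\gamma/2$ on a fixed finite subset of some cube $[0,B]^\LL$. Let $\Theta$ be the product of the two finite sets.
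\end{proof}

\begin{proposition}\label{prop:upper}
Let $\LL$ be finite. For all $\alpha,\theta,\delta>0$,
\[
\limsup_{\eps\to0}\eps\log\PP\big(\dist(Z^\eps,\cA(\alpha,\theta))\ge\delta\big)\le-\alpha.
\]
In particular, if $\underline I(z)<\alpha$, then $z$ is in the closure of $\cA(\alpha,\theta)$ for every $\theta>0$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,\alpha/4)$. Let $\cK$ be as in Lemma \ref{lem:tight}, and choose $R$ so that the paths $\xi$ occurring in $\cK$ stay in $B_R$. Apply Lemma \ref{lem:net} with $\lambda=\alpha/\theta$ and with $\gamma/T$ in place of $\gamma$. Let $B$ bound the oscillation of the functions $f$ occurring in $\Theta$. Choose $\beta>0$ and then $\eta\in(0,1)$ such that
\begin{equation}\label{eq:choice}
2|\LL|\beta\,(B+\log|\Theta|)\le\gamma,\qquad\beta\log(1/\eta)\ge\alpha+2|\LL|T.
\end{equation}

\emph{Step 1: a random partition.} Divide $[0,T]$ into $\lceil\eps^{-1/2}\rceil$ cells of equal length. Almost surely $Y^\eps$ does not jump at an endpoint of a cell. To the cell with left endpoint $s$ attach the directed graph on $\LL$ with edge set
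\[
\{(i,j):q_{ij}(X^\eps(s))\ge\eta\}.
\]
Let $0=\sigma_0<\dots<\sigma_N=T$ list the endpoints of the cells, together with all times at which $Y^\eps$ passes from one strongly connected component of the current graph to another. Put $\sigma_k=T$ for $k>N$. These are stopping times. From now on $\eps$ is so small that, when $Z^\eps\in\cK$, each $q_{ij}$ oscillates by at most $\eta/2$ on the convex hull of the image of any cell under $X^\eps$. This is possible by equicontinuity.

\emph{Step 2: the number of intervals.} Call a jump from $i$ to $j$ at time $t$ \emph{weak} if $q_{ij}(X^\eps(t))\le2\eta$. Let $N_w$ be the number of weak jumps in $[0,T]$. Their intensity is at most $2\eta|\LL|/\eps$, so $\EE\eta^{-N_w}\le\exp(2|\LL|T/\eps)$. By \eqref{eq:choice},
\begin{equation}\label{eq:weak}
\PP(N_w>\beta/\eps)\le e^{-\alpha/\eps}.
\end{equation}
When $Z^\eps\in\cK$, a jump that is not weak follows an edge of the current graph. A walk in a directed graph never returns to a strongly connected component that it has left, so it changes component at most $|\LL|-1$ times. A cell with $l$ weak jumps is therefore cut into at most $(l+1)|\LL|$ intervals. Thus, for small $\eps$, on the event $\{Z^\eps\in\cK,\ N_w\le\beta/\eps\}$ we have
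\[
N\le|\LL|\big(N_w+\lceil\eps^{-1/2}\rceil\big)\le n_\eps\doteq\lfloor2|\LL|\beta/\eps\rfloor.
\]

\emph{Step 3: an exponential estimate.} Let $D_k\doteq\max_{(p,f)\in\Theta}D_{\sigma_{k-1},\sigma_k}(p,f)$. This vanishes for $k>N$. By \eqref{eq:super}, $\EE[\exp(D_k/\eps)\mid\mathcal F_{\sigma_{k-1}}]\le|\Theta|$. Iterating and using \eqref{eq:choice},
\begin{equation}\label{eq:union}
\PP\Big(\sum_{k\le n_\eps}D_k>\alpha-3\gamma\Big)\le|\Theta|^{n_\eps}e^{-(\alpha-3\gamma)/\eps}\le e^{-(\alpha-4\gamma)/\eps}.
\end{equation}
Let $\Omega_\eps$ be the event that $Z^\eps\in\cK$ and neither of the events in \eqref{eq:weak} and \eqref{eq:union} occurs. Then $\limsup_{\eps\to0}\eps\log\PP(\Omega_\eps^c)\le-\alpha+4\gamma$.

\emph{Step 4: the polygon.} Let $\hat z=(\hat\xi,\hat\rho)$ be the linear interpolation of $Z^\eps$ at the times $\sigma_k$. Then $\dist(\hat z,Z^\eps)\to0$ uniformly on $\Omega_\eps$. As $\gamma$ is arbitrary, it remains to show that $\hat z\in\cA(\alpha,\theta)$ a.s.\ on $\Omega_\eps$ for small $\eps$.

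Let $C_k$ be the component of the current graph that contains $Y^\eps$ during $[\sigma_{k-1},\sigma_k)$. Then (F1) holds. The edges of that graph have rate at least $\eta/2$ at $\hat\xi(t)$ for $t\in[\sigma_{k-1},\sigma_k]$, which gives (F2). For $k=1$, (F3) holds because $y_0\in C_1$. For $k>1$ we have $Y^\eps(\sigma_{k-1}-)\in C_{k-1}$ and $Y^\eps(\sigma_{k-1})\in C_k$. Either these two states coincide, or a jump between them has occurred. In the latter case its rate at $X^\eps(\sigma_{k-1})=\hat\xi(\sigma_{k-1})$ is a.s.\ positive. Together with (F2) this gives (F3), so $\hat z$ is feasible.

Let $\ell_k=\sigma_k-\sigma_{k-1}$. For $t\in(\sigma_{k-1},\sigma_k)$ and $(p,f)\in\Theta$,
\begin{align*}
\ell_k\Big[p\cdot\dot{\hat\xi}(t)-\sum_i\hat\pi_i(t)H_i(\hat\xi(t),p,f)\Big]
&=p\cdot(X^\eps(\sigma_k)-X^\eps(\sigma_{k-1}))-\int_{\sigma_{k-1}}^{\sigma_k}H_{Y^\eps(s)}(\hat\xi(t),p,f)\,ds\\
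&\le D_k+\eps B+\ell_k\,o(1).
\end{align*}
Here $o(1)$ is uniform on $\Omega_\eps$, since the finitely many functions $H_i(\cdot,p,f)$ are uniformly continuous on $B_R$. Let $e(t)=e(\hat\xi(t),\dot{\hat\xi}(t),\hat\pi(t))$ be given by Lemma \ref{lem:net}. For small $\eps$ we obtain
\[
\int_0^T\Big[L(\hat\xi,\dot{\hat\xi}-e,\hat\pi)+\frac\alpha\theta|e|\Big]dt\le\gamma+(\alpha-3\gamma)+n_\eps\eps B+o(1)\le\alpha.
\]
Since $L\ge0$, this shows that $\hat z\in\cA(\alpha,\theta)$.
\end{proof}

\section{Near Optimal Feasible Paths}\label{sec:paths}

The paths in Proposition \ref{prop:upper} have a defect. Simply deleting it from the controlled equation moves the path only slightly, but this can destroy feasibility, since the path may change class arbitrarily close to the zero set of the rate that it uses. We therefore add a small control that keeps $h(\xi(t))$ exactly unchanged while $\xi(t)$ is near $\Sigma$.

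\begin{proposition}\label{prop:defect}
Let $\LL$ be finite and let Assumption \ref{as:trans} hold. If $z^*$ is in the closure of $\cA(\alpha,\theta)$ for every $\theta>0$, then $\bar I(z^*)\le\alpha$.
\end{proposition}

\begin{proof}
Fix $R$, and let $z\in\cA(\alpha,\theta)$ with $\theta\le1$ and $\xi([0,T])\subset B_R$. It suffices to construct, for small $\theta$, a feasible $\tilde z$ with $\dist(\tilde z,z)=o(1)$ and $I_0(\tilde z)\le\alpha+o(1)$ as $\theta\to0$, uniformly in $z$. The constants below do not depend on $z$ or $\theta$.

Let $e$ be the defect of $z$. There is a measurable control $u$ such that, with $U=(\sum_i\pi_i|u_i|^2)^{1/2}$,
\begin{equation}\label{eq:defect}
\dot\xi(t)=v(t,\xi(t))+e(t),\qquad v(t,x)\doteq\sum_i\pi_i(t)\big(b_i(x)+a_i(x)u_i(t)\big),
\end{equation}
and $\int_0^T[\frac12U^2+J(\xi,\pi)]dt\le\alpha$. In particular $|\dot\xi|\le C(1+U)+|e|$.

\emph{Step 1: making the defect small in $L^2$.} Let $\tau$ be the inverse of $t\mapsto t+\int_0^t|e|\,ds$, restricted to $[0,T]$. Then $\dot\tau=1/(1+|e\circ\tau|)$ and $0\le t-\tau(t)\le\theta$. Replace $(\xi,\pi,u,e)$ by
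\[
\xi\circ\tau,\qquad\pi\circ\tau,\qquad\dot\tau\,(u\circ\tau),\qquad\dot\tau\,(e\circ\tau)-(1-\dot\tau)\sum_i(\pi_i\circ\tau)\,b_i(\xi\circ\tau).
\]
Equation \eqref{eq:defect} and feasibility are preserved, and the pair moves by at most $C\sqrt\theta$ in $\cX$. Since $\dot\tau|e\circ\tau|=1-\dot\tau$, the new defect is bounded by $C(1-\dot\tau)$. Moreover $0<\dot\tau\le1$, $\int_0^T(1-\dot\tau)dt\le\theta$, and $J$ is bounded on $B_R\times\mathcal P(\LL)$. After the replacement we therefore have
\begin{equation}\label{eq:L2}
\int_0^T|e|^2dt\le C\theta,\qquad\int_0^T\big[\tfrac12U^2+J(\xi,\pi)\big]dt\le\alpha+C\theta.
\end{equation}

\emph{Step 2: localization.} If $\Sigma=\emptyset$, take $h(x)=x$. Let $O\supset\Sigma$ be the open set on which all the matrices $M_i=Dh\,a_i$ have rank $d'$. On $O$ they have the locally Lipschitz right inverses $P_i=M_i^\top(M_iM_i^\top)^{-1}$. Choose a smooth $\chi:\R^d\to[0,1]$ with compact support in $O$ that equals $1$ on a neighborhood of $\Sigma\cap B_R$; if this set is empty, take $\chi=0$. There is an $r\in(0,1)$ such that the closed $r$-neighborhood of $\supp\chi$ lies in $O$ and, for $x\in B_R$ and $|x'-x|\le r$,
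\begin{equation}\label{eq:same}
h(x')=h(x)\ \text{ or }\ \chi(x)\ne1\qquad\Longrightarrow\qquad(\to_{x'})=(\to_x).
\end{equation}
Indeed, every point of $B_R$ has a neighborhood as in Assumption \ref{as:trans}(1), trivially so outside $\Sigma$. A Lebesgue number for this cover deals with the first alternative. For the second, note that $B_R\cap\{\chi\ne1\}$ is at positive distance from $\Sigma$.

\emph{Step 3: the correction.} Put $\chi_t=\chi(\xi(t))$ and $g(t,x)=Dh(x)v(t,x)-Dh(\xi(t))\dot\xi(t)$. Consider the following system for $(\tilde\xi,\zeta)$, with initial value $(x_0,0)\in\R^d\times\R^{d'}$:
\begin{equation}\label{eq:corr}
\dot{\tilde\xi}=v(t,\tilde\xi)+\sum_i\pi_ia_i(\tilde\xi)\tilde u_i,\qquad\dot\zeta=g(t,\tilde\xi),\qquad
\tilde u_i\doteq-P_i(\tilde\xi)\big(\chi_t\,g(t,\tilde\xi)+\dot\chi_t\,\zeta\big).
\end{equation}
When $\xi(t)\notin\supp\chi$ the last bracket vanishes, and $\tilde u_i$ is understood to be $0$. This is a Carath\'eodory system, and it can be solved as long as $y\doteq|\tilde\xi-\xi|+|\zeta|<r$.

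Let $\mu=1+U+|e|$, which is bounded in $L^2[0,T]$ by \eqref{eq:L2}. On $B_{R+1}$ the function $v(t,\cdot)$ is bounded and Lipschitz with constant $C\mu(t)$, and $Dh$ is Lipschitz. Also $|\dot\chi_t|\le C\mu(t)$. Hence, while $y<r$,
\[
|g(t,\tilde\xi)|+\max_i|\tilde u_i|\le C(\mu y+|e|),\qquad y(t)\le C\int_0^t(\mu y+|e|)\,ds.
\]
Gronwall's inequality gives $y\le C\sqrt\theta$. For small $\theta$ the solution thus exists on $[0,T]$, and
\begin{equation}\label{eq:small}
\sup_{t\le T}|\tilde\xi(t)-\xi(t)|\le C\sqrt\theta<r,\qquad\int_0^T\max_i|\tilde u_i|^2dt\le C\theta.
\end{equation}

Since $M_iP_i$ is the identity and $\sum_i\pi_i=1$, \eqref{eq:corr} yields
\[
\frac d{dt}\big[h(\tilde\xi)-h(\xi)\big]=g(t,\tilde\xi)-\chi_t\,g(t,\tilde\xi)-\dot\chi_t\,\zeta=\frac d{dt}\big[(1-\chi_t)\zeta\big].
\]
So $h(\tilde\xi(t))=h(\xi(t))$ whenever $\chi_t=1$. By \eqref{eq:same}, the accessibility relations at $\tilde\xi(t)$ and $\xi(t)$ agree for every $t$. Therefore $\tilde z=(\tilde\xi,\rho)$ is feasible. Finally, by \eqref{eq:L2}, \eqref{eq:small} and the uniform continuity of $J$ on $B_{R+1}\times\mathcal P(\LL)$,
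\[
I_0(\tilde z)\le\int_0^T\Big[\frac12\sum_i\pi_i|u_i+\tilde u_i|^2+J(\tilde\xi,\pi)\Big]dt\le\alpha+o(1).\qedhere
\]
\end{proof}

The next result identifies the envelope. It also completes the upper bound for infinite $\LL$.

\begin{proposition}\label{prop:ident}
Let Assumption \ref{as:trans} hold. If $z$ is admissible and $\{t:\xi(t)\in\Sigma\}$ is a null set, then $\bar I(z)\le I_0(z)$.
\end{proposition}

\begin{proof}
We may assume that $I_0(z)<\infty$. First consider a closed interval of times on which $\xi$ avoids $\Sigma$. By Lemma \ref{lem:adm}(1), the communicating classes do not change along it. Say that a class $\Gamma$ is \emph{charged} if the measure $\sum_{i\in\Gamma}\pi_i(t)dt$ on this interval is nonzero, and call the convex hull of its support the \emph{span} of $\Gamma$. If the spans of two classes had overlapping interiors, admissibility would make each class accessible from the other. Hence distinct classes have spans with disjoint interiors, and $\pi(t)\in\mathcal P(\Gamma)$ for a.e.\ $t$ in the span of $\Gamma$. Again by admissibility, each charged class is accessible from those whose spans lie to its left. It is also accessible from $y_0$ if the interval begins at $0$.

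\emph{Case 1: $\LL$ is finite.} The set $\{t:\xi(t)\in\Sigma\}$ is compact and null. It is therefore contained in the interior, relative to $[0,T]$, of a finite union $E$ of disjoint nondegenerate closed intervals of arbitrarily small total length. The closure of $[0,T]\setminus E$ consists of finitely many intervals on which $\xi$ avoids $\Sigma$. On these we keep $(\xi,\pi)$. Each is partitioned by the spans of its charged classes, and these classes serve as the sets $C_k$.

Let $[s,t]$ be a component of $E$. If $s=0$, let $i=y_0$. Otherwise choose $i$ in the class whose span ends at $s$, with $s\in S_i$. If $t=T$, let $j=i$. Otherwise choose $j$ in the class whose span begins at $t$, with $t\in S_j$. By admissibility there are a chain $i=i_0,\dots,i_n=j$ with $n<|\LL|$, and points $x^1,\dots,x^n$ within distance $t-s$ of $\xi([s,t])$, such that $q_{i_{l-1}i_l}(x^l)>0$. Divide $[s,t]$ into $n+1$ equal parts. On these parts replace $\xi$ by the polygon through $\xi(s),x^1,\dots,x^n,\xi(t)$, and replace $\pi$ by $\delta_{i_0},\dots,\delta_{i_n}$ in turn.

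The resulting pair $\hat z$ is feasible. Use the defect $e=\dot{\hat\xi}-\sum_l\hat\pi_lb_l(\hat\xi)$ on $E$ and $e=0$ elsewhere. On $E$ we then have $L(\hat\xi,\dot{\hat\xi}-e,\hat\pi)=J(\hat\xi,\hat\pi)\le C$. The polygon on $[s,t]$ has length at most $|\LL|\int_s^t(2+|\dot\xi|)\,dr$. Consequently
\[
\hat z\in\cA(I_0(z)+\theta,\theta),\qquad\dist(\hat z,z)\le\theta,\qquad\text{whenever }\theta> C\int_E(1+|\dot\xi|)\,dt.
\]
The integral can be made arbitrarily small. Proposition \ref{prop:defect} now gives $\bar I(z)\le\alpha$ for every $\alpha>I_0(z)$.

\emph{Case 2: $\LL$ is infinite.} Here $\Sigma=\emptyset$. Take $R>\sup_t|\xi(t)|$ and the corresponding $V,w$. The function $f=\log(V\wedge n)$ belongs to $\cT$. For $x\in B_R$, the sum $\sum_jq_{ij}(x)(1-e^{f_j-f_i})$ is at least $w_i-\kappa_R$ if $V_i<n$, and is nonnegative otherwise. Letting $n\to\infty$ gives $J(x,\pi)\ge\sum_i\pi_iw_i-\kappa_R$. Hence
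\begin{equation}\label{eq:moment}
\int_0^T\sum_i\pi_i(t)w_i\,dt<\infty.
\end{equation}

Let $A=\{i:w_i\le n\}$ with $n\ge w_{y_0}$. Let $\Gamma_1,\dots,\Gamma_l$ be the classes that are charged on $[0,T]$ and meet $A$, and let $s_1<\dots<s_l$ be the left endpoints of their spans. Put $s_0=0$, $s_{l+1}=T$, $\Gamma_0=\{y_0\}$, and pick $j_k\in\Gamma_k\cap A$. With $u$ the optimal control of $z$, define
\[
\pi^n(t)=\pi(t)1_A+\Big(\sum_{i\notin A}\pi_i(t)\Big)\delta_{j_k}\quad\text{for }t\in[s_k,s_{k+1}),\qquad u_i^n=1_A(i)\frac{\pi_iu_i}{\pi_i^n},
\]
where $0/0=0$. Let $z^n$ be the pair determined by $(\pi^n,u^n)$ through \eqref{eq:ode}. Accessibility does not depend on $x$, so $z^n$ is feasible, with the sets $\Gamma_k\cap A$. By \eqref{eq:stab}, $z^n\to z$. Since $\pi^n_i\ge\pi_i$ on $A$, we have $\sum_i\pi_i^n|u_i^n|^2\le\sum_i\pi_i|u_i|^2$.

Because $w_{j_k}\le w_i$ for $i\notin A$, for large $n$ we have
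\[
\|c(\xi^n,\pi^n)-c(\xi,\pi)\|\le\sum_i\pi_i\|q_{i\cdot}(\xi^n)-q_{i\cdot}(\xi)\|+2\kappa_R\sum_{i\notin A}\pi_iw_i,
\]
and also $J(\xi^n,\pi^n)\le\kappa_R\sum_i\pi_iw_i$. The right side of the display tends to zero for a.e.\ $t$, by \eqref{eq:moment}. Now \eqref{eq:JG}, Lemma \ref{lem:G}(2) and dominated convergence give $\int_0^TJ(\xi^n,\pi^n)dt\to\int_0^TJ(\xi,\pi)dt$. Thus $\limsup_nI_0(z^n)\le I_0(z)$.
\end{proof}

\section{Large Deviation Lower Bound}\label{sec:lower}

By \eqref{eq:rate}, the lower bound needs to be proved only at feasible pairs. We use a change of measure under which the fast process is an autonomous finite state chain, so no regularity of invariant measures in $x$ is required. The device of making $\pi$ strictly positive while keeping the products $\pi_iu_i$ fixed is taken from the proof of \cite[Proposition 4.1]{BDG}.

\begin{proposition}\label{prop:lower}
If $z$ is feasible and $\delta>0$, then
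\[
\liminf_{\eps\to0}\eps\log\PP(\dist(Z^\eps,z)<\delta)\ge-I_0(z).
\]
\end{proposition}

\begin{proof}
Assume that $I_0(z)<\infty$, and let $u$ be the optimal control. A chain with positive rates at $\xi(t)$ has rates bounded away from zero at nearby times. By compactness there are thus a finite set $A\supset\bigcup_kC_k$ and $\eta_0\in(0,1/4)$ such that each relation in (F2) and (F3) is realized by a chain in $A$ whose rates, at the point in question, are at least $\eta_0$. This remains true if the partition is refined and each new interval inherits the set of the old one. Fix $\eta\in(0,\eta_0)$. Constants $C$ below do not depend on $\eta$ or on the refinement.

\emph{Step 1: piecewise constant controls.} Refine the partition to have mesh $\Delta\le\eta$, keeping the notation $t_k,C_k$. Put $\ell_k=t_k-t_{k-1}$ and $x^k=\xi(t_{k-1})$. Call $(i,j)\in A\times A$ \emph{$k$-strong} if $q_{ij}(x^k)\ge\eta$, and \emph{$k$-usable} if $q_{ij}(x^k)\ge\eta/2$. Let $A_k$ be the strongly connected component of the graph of $k$-strong edges that contains $C_k$, and let $A_0=\{y_0\}$. Let $\pi^k$ be the average of $\pi$ over $[t_{k-1},t_k]$. For $i\in A_k$ set
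\[
\hat\pi_i^k=(1-\Delta)\pi_i^k+\frac\Delta{|A_k|},\qquad\hat u_i^k=\frac1{\ell_k\hat\pi_i^k}\int_{t_{k-1}}^{t_k}\pi_iu_i\,dt,
\]
and set both equal to zero for $i\notin A_k$. Let $(\hat\pi,\hat u)$ be the corresponding step functions, and let $\hat z=(\hat\xi,\hat\rho)$ be the pair they determine through \eqref{eq:ode}.

As $\Delta\to0$, local averages converge in $L^1$. Hence $\hat z\to z$ by \eqref{eq:stab}, and $\sum_k\ell_kJ(x^k,\pi^k)\to\int_0^TJ(\xi,\pi)dt$ by Lemma \ref{lem:G}(2). By the Cauchy--Schwarz inequality,
\[
\int_0^T\sum_i\hat\pi_i|\hat u_i|^2dt\le\frac1{1-\Delta}\int_0^T\sum_i\pi_i|u_i|^2dt.
\]
We can therefore fix the partition and $\delta'\in(0,\delta/2)$ so that $\dist(\hat z,z)<\delta/2$,
\begin{equation}\label{eq:cost}
\sum_k\ell_k\Big[\frac12\sum_i\hat\pi_i^k|\hat u_i^k|^2+J(x^k,\pi^k)\Big]\le I_0(z)+\eta,
\end{equation}
and, for all $k$, $i\in A$ and $t\in[t_{k-1},t_k]$,
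\begin{equation}\label{eq:tube}
\|q_{i\cdot}(x)-q_{i\cdot}(x^k)\|\le\eta^2\qquad\text{if }x=\xi(t)\text{ or }|x-\hat\xi(t)|\le\delta'.
\end{equation}

\emph{Step 2: new jump rates.} Let $\hat c_{ij}^k=\hat\pi_i^kq_{ij}(x^k)$ for $k$-strong edges within $A_k$, and $\hat c_{ij}^k=0$ otherwise. By strong connectivity, the function $f\mapsto\sum_{i,j}\hat c_{ij}^ke^{f_j-f_i}$ on $\R^{A_k}$ is coercive modulo constants, so it has a minimizer $f^k$. On the same edges put
\[
r_{ij}^k=q_{ij}(x^k)e^{f_j^k-f_i^k}.
\]
These rates are irreducible on $A_k$. The first order condition for $f^k$ says that $\hat\pi^k$ is their invariant distribution. Also $\sum_{i,j}\hat\pi_i^kr_{ij}^k=G(\hat c^k)\le C$.

For $i\in A\setminus A_k$, put $r_{ij}^k=q_{ij}(x^k)$ if $(i,j)$ is $k$-usable and there is a chain of $k$-usable edges from $j$ to $A_k$. All other rates $r^k_{ij}$ are zero. By \eqref{eq:tube}, every $(k-1)$-strong edge is $k$-usable. From any state of $A_{k-1}$ one can thus reach $C_{k-1}$, and then $C_k$, along $k$-usable edges. It follows that the Markov chain with rates $r^k$, started in $A_{k-1}$, enters $A_k$ after an a.s.\ finite time and stays there.

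We have $\|\hat\pi^k-\pi^k\|\le2\eta$ and $\|\hat c^k-c(x^k,\pi^k)1_{A_k\times A_k}\|\le C\eta$. By Lemma \ref{lem:G}(2), $G$ is uniformly continuous on bounded sets of arrays supported in $A\times A$. Together with Lemma \ref{lem:G}(3) and \eqref{eq:JG}, this gives
\begin{equation}\label{eq:jumpcost}
\sum_i\hat\pi_i^kq_i(x^k)-G(\hat c^k)\le J(x^k,\pi^k)+\omega(\eta),
\end{equation}
where $\omega(\eta)\to0$ as $\eta\to0$ and $\omega$ does not depend on the partition.

\emph{Step 3: change of measure.} Write $r(t)=r^k$ for $t\in[t_{k-1},t_k)$ and $r_i=\sum_jr_{ij}$. Under a new law $\tilde\PP$, let $Y^\eps$ be a Markov chain with rates $r(t)/\eps$ started at $y_0$, independent of a Brownian motion $\tilde W$, and let
\[
dX^\eps=\big(b_{Y^\eps}(X^\eps)+a_{Y^\eps}(X^\eps)\hat u_{Y^\eps}\big)dt+\sqrt\eps\,a_{Y^\eps}(X^\eps)\,d\tilde W,\qquad X^\eps(0)=x_0.
\]
Apply the ergodic theorem for finite chains on the successive intervals. As $\eps\to0$, we have $Y^\eps(t_k)\in A_k$ for all $k$ with $\tilde\PP$-probability tending to one, and $\rho^\eps\to\hat\rho$ uniformly in probability. On the $k$th interval the number of jumps made up to the entrance into $A_k$ is tight, and $\eps$ times the total number of jumps converges in probability to $\ell_kG(\hat c^k)$. The functions $b_i(\hat\xi)+a_i(\hat\xi)\hat u_i$ are piecewise continuous, so their indefinite integrals against $d(\rho^\eps_i-\hat\rho_i)$ tend to zero uniformly in probability. Doob's and Gronwall's inequalities, applied up to the first time that $|X^\eps-\hat\xi|=\delta'$, now show that $X^\eps\to\hat\xi$ uniformly in probability. Thus the event $E_\eps=\{\dist(Z^\eps,\hat z)<\delta'\}$ satisfies $\tilde\PP(E_\eps)\to1$.

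Up to the same stopping time, \eqref{eq:tube} shows that $q_{ij}(X^\eps(t))\ge\eta/4$ whenever $r_{ij}(t)>0$. The stopped law under $\tilde\PP$ is therefore absolutely continuous with respect to that under $\PP$. Girsanov's theorem for Brownian motion and point processes gives
\begin{equation}\label{eq:gir}
\PP(E_\eps)\ge\tilde\EE\big[1_{E_\eps}\exp(-R_\eps/\eps)\big],
\end{equation}
where
\[
R_\eps=\int_0^T\Big[\tfrac12|\hat u_{Y^\eps}|^2+q_{Y^\eps}(X^\eps)-r_{Y^\eps}\Big]dt+\sqrt\eps\int_0^T\hat u_{Y^\eps}\cdot d\tilde W+\eps\sum_{(t,i,j)}\log\frac{r_{ij}(t)}{q_{ij}(X^\eps(t))}.
\]
The last sum is over the jumps of $Y^\eps$, a jump from $i$ to $j$ at time $t$ being written $(t,i,j)$.

On $E_\eps$, a jump within $A_k$ during the $k$th interval has $q_{ij}(X^\eps(t))\ge(1-\eta)q_{ij}(x^k)$. Its logarithm in the sum is thus at most $f_j^k-f_i^k+2\eta$, and the differences of $f^k$ telescope. Each jump up to the entrance into $A_k$ contributes a logarithm of at most $\log2$. The stochastic integral term tends to zero in probability. Hence, with $\tilde\PP$-probability tending to one,
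\begin{align*}
R_\eps&\le\eta+\sum_k\ell_k\Big[\frac12\sum_i\hat\pi_i^k|\hat u_i^k|^2+\sum_i\hat\pi_i^kq_i(x^k)+\eta^2-(1-2\eta)G(\hat c^k)\Big]\\
&\le I_0(z)+C\eta+T\omega(\eta),
\end{align*}
by \eqref{eq:cost} and \eqref{eq:jumpcost}. Insert this in \eqref{eq:gir}, note that $E_\eps\subset\{\dist(Z^\eps,z)<\delta\}$, and let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dual}, $I_0$ is lower semicontinuous, so $\bar I\ge I_0$. The rest of part 2 follows from Lemma \ref{lem:adm}(2) and Proposition \ref{prop:ident}.

The lower bound for open sets follows from Proposition \ref{prop:lower} and \eqref{eq:rate}. Applied to the complement of the set $\cK$ of Lemma \ref{lem:tight}, it shows that $\{\bar I<\alpha\}\subset\cK$. Since $\bar I$ is lower semicontinuous, its sublevel sets are compact.

If $\LL$ is finite, Propositions \ref{prop:upper} and \ref{prop:defect} give $\underline I\ge\bar I$. If $\LL$ is infinite, then $\Sigma=\emptyset$ and the same inequality follows from Propositions \ref{prop:easy} and \ref{prop:ident}. A finite covering gives the upper bound for compact sets, and Lemma \ref{lem:tight} extends it to closed sets. The statements about $X^\eps$ follow from the contraction principle and Varadhan's lemma \cite[Theorems 4.2.1 and 4.3.1]{DZ}.
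\end{proof}

\section{Two Examples}\label{sec:ex}

In the first example the noise is tangent to $\Sigma$. The It\^o correction pushes the process across $\Sigma$ by a distance of order $\eps$, and so the precise way in which a rate vanishes becomes visible on the exponential scale.

\begin{proposition}\label{prop:ex1}
There is a system with $d=2$, $\LL=\{1,2\}$, linear $b_i,a_i$, and smooth bounded Lipschitz rates, for which $\{X^\eps\}$ does not satisfy an LDP with speed $\eps^{-1}$ and any rate function.
\end{proposition}

\begin{proof}
Take $T=1$, $m=1$, $x_0=(1,0)$, $y_0=1$, and
\[
a_1(x)=a_2(x)=(-x_2,x_1)^\top,\qquad b_1(x)=0,\qquad b_2(x)=x.
\]
For small $r>0$ let $k(r)=2+\sin\log\log(1/r)$ and $\Phi(r)=e^{-k(r)/r}$. Then $\Phi'(r)=\Phi(r)(k(r)-rk'(r))/r^2$ is positive for small $r$, and all derivatives of $\Phi$ tend to zero as $r\downarrow0$. Let $g$ be a smooth function that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, equals $\Phi'$ for small $r>0$, and is constant for large $r$. Set $q_{12}(x)=g(\log|x|^2)$, with $q_{12}(0)=0$, and $q_{21}=0$. Here $\Sigma$ is the unit circle. Part 1 of Assumption \ref{as:trans} holds with $h(x)=|x|^2$, but part 2 fails.

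Let $\tau$ be the time of the jump from $1$ to $2$. By It\^o's formula, $\log|X^\eps(t)|^2=\eps t+2(t-\tau)^+$. Hence $\PP(\tau\le t)=1-\exp(-\eps^{-2}\Phi(\eps t))$ for small $\eps$ and $0<t\le1$. It follows that, uniformly in $t\in[1/2,1]$,
\[
\eps\log\PP(\tau\le t)=-k(\eps)/t+o(1).
\]
Consider the closed set $F=\{\xi:|\xi(1)|^2\ge e\}$ and the open set $O=\{\xi:|\xi(1)|^2>e^{1/2}\}$. They correspond to the events $\{\tau\le1/2+\eps/2\}$ and $\{\tau<3/4+\eps/2\}$. As $\eps\to0$, $k(\eps)$ has lower limit $1$ and upper limit $3$. Therefore
\[
\limsup_{\eps\to0}\eps\log\PP(X^\eps\in F)=-2,\qquad\liminf_{\eps\to0}\eps\log\PP(X^\eps\in O)=-4.
\]
Since $F\subset O$, an LDP with rate function $I$ would give $-2\le-\inf_FI\le-\inf_OI\le-4$, which is absurd.
\end{proof}

In the second example the diffusion is nondegenerate, so Theorem \ref{thm:main} applies. It shows that the envelope in \eqref{eq:rate} can exceed $I_0$ at admissible pairs that spend positive time in $\Sigma$, and that the difference affects the rate function of $X^\eps$ itself.

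\begin{proposition}\label{prop:ex2}
Let $d=m=1$, $\LL=\{1,2\}$, $(x_0,y_0)=(0,1)$, $a_1=a_2=1$, $b_1=1$, $b_2=-1$, $q_{12}(x)=(-x)^+$ and $q_{21}(x)=x^+$. The pair given by $\xi\equiv0$ and $\pi\equiv(\frac12,\frac12)$ is admissible and has $I_0=0$. Nevertheless $I(0)=T/2$.
\end{proposition}

\begin{proof}
Both rates vanish at $0$ and have $0$ in their support, and the drifts average to zero. This gives the first statement.

At every $x$ the communicating classes are singletons. A feasible pair thus has $\pi(t)=\delta_{y(t)}$ for a step function $y$, which passes from $1$ to $2$ only when $\xi<0$, and from $2$ to $1$ only when $\xi>0$. All jumps of $t\mapsto b_{y(t)}\xi(t)$ are therefore upward. For absolutely continuous $\xi$ this gives $\int_0^Tb_y\dot\xi\,dt\le|\xi(T)|$, and so
\[
I_0(z)\ge\frac12\int_0^T(\dot\xi-b_y)^2dt\ge\frac T2-|\xi(T)|.
\]
By \eqref{eq:rate}, $\bar I(0,\rho)\ge T/2$ for every $\rho$. The feasible pair with $\xi\equiv0$ and $y\equiv1$ has $I_0=T/2$. Hence $I(0)=T/2$.
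\end{proof}

\begin{thebibliography}{99}

\bibitem{AAPR} A. Agazzi, L. Andreis, R. I. A. Patterson and D. R. M. Renger. Large deviations for Markov jump processes with uniformly diminishing rates. \emph{Stochastic Process. Appl.} 152, 2022.

\bibitem{BFG} L. Bertini, A. Faggionato and D. Gabrielli. Large deviations of the empirical flow for continuous time Markov chains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 2015. arXiv:1210.2004.

\bibitem{BDG} A. Budhiraja, P. Dupuis and A. Ganguly. Large deviations for small noise diffusions in a fast Markovian environment. \emph{Electron. J. Probab.} 23, 2018. arXiv:1705.02948.

\bibitem{Dau1} L. Daures. Large deviations for possibly reducible Markov chains on discrete state spaces. arXiv:2507.11166.

\bibitem{Dau2} L. Daures. Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663.

\bibitem{DK} S. Della Corte and R. C. Kraaij. Large deviations for Markov processes with switching and homogenisation via Hamilton--Jacobi--Bellman equations. arXiv:2212.02282.

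\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I and III. \emph{Comm. Pure Appl. Math.} 28, 1975, and 29, 1976.

\bibitem{FGR} A. Faggionato, D. Gabrielli and M. Ribezzi Crivellari. Averaging and large deviation principles for fully-coupled piecewise deterministic Markov processes and applications to molecular motors. \emph{Markov Process. Related Fields} 16, 2010.

\bibitem{FK} J. Feng and T. G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Second edition, Springer, 1998.

\bibitem{HY} Q. He and G. Yin. Large deviations for multi-scale Markovian switching systems with a small diffusion. \emph{Asymptot. Anal.} 87, 2014.

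\bibitem{HKX} Y. Hu, R. C. Kraaij and F. Xi. Large deviations for slow-fast processes on connected complete Riemannian manifolds. arXiv:2403.05505.

\bibitem{HMS} G. Huang, M. Mandjes and P. Spreij. Large deviations for Markov-modulated diffusion processes with rapid switching. \emph{Stochastic Process. Appl.} 126, 2016. arXiv:1501.03020.

\bibitem{Kif} Y. Kifer. Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging. \emph{Mem. Amer. Math. Soc.} 201, 2009. arXiv:0710.2405.

\bibitem{KS} R. C. Kraaij and M. C. Schlottke. A large deviation principle for Markovian slow-fast systems. arXiv:2011.05686.

\bibitem{Li} Li et al. Large deviation principle for two time-scale regime-switching processes, 2025. As cited by X. Sun, M. Ye and Z. Zhang in arXiv:2609.18541.

\bibitem{Lip} R. Liptser. Large deviations for two scaled diffusions. \emph{Probab. Theory Related Fields} 106, 1996.

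\bibitem{MS} Y.-H. Mao and J. Shao. Averaging principle for two time-scale regime-switching processes. arXiv:2212.05218.

\bibitem{PS} M. A. Peletier and M. C. Schlottke. Large-deviation principles of switching Markov processes via Hamilton--Jacobi equations. arXiv:1901.08478.

\bibitem{Puh} A. A. Puhalskii. On large deviations of coupled diffusions with time scale separation. \emph{Ann. Probab.} 44, 2016. arXiv:1306.5446.

\bibitem{Qian} H. Qian. Moderate deviation principles for stochastic differential equations in fast-varying Markovian environment. arXiv:2512.00236.

\bibitem{SW} A. Shwartz and A. Weiss. Large deviations with diminishing rates. \emph{Math. Oper. Res.} 30, 2005.

\end{thebibliography}

\end{document}
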